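\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Dimension reduction and Eyring--Kramers laws]{Dimension reduction and multi-well Eyring--Kramers laws for infinite-dimensional gradient systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider reversible gradient diffusions with small noise on an abstract Wiener space. We show that the low spectrum of the generator agrees, up to an arbitrarily small relative error, with that of an explicit finite-dimensional diffusion. No assumption is made on the number or the degeneracy of the critical points. We then obtain the Eyring--Kramers law for all exponentially small eigenvalues, for any finite number of wells and without genericity conditions. The wells may be singular, and the saddles may be degenerate or form manifolds. This extends the nondegenerate double-well theorem of Brooks and Di Ges\`u. The results apply to the stochastic Cahn--Hilliard equation for every interval length and every mass.
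\end{abstract}

\maketitle

\section{Introduction}

\noindent
Consider the stochastic gradient system
\[
dX_t=-A\nabla F(X_t)\,dt+\sqrt{2\beta^{-1}A}\,dW_t
\]
on a separable Hilbert space $H$, with potential $F$, mobility $A$ and cylindrical Brownian motion $W$. For large $\beta$ the process spends long times near the local minima of $F$. These time scales are the inverses of the small eigenvalues $0=\lambda_\beta^{(0)}\le\lambda_\beta^{(1)}\le\dots$ of the generator.

In finite dimensions, sharp asymptotics for generic Morse potentials were obtained in \cite{BEGK,BGK,HKN}, and Michel \cite{Mi} removed the genericity condition. Degenerate saddles are studied in \cite{BG10,AJV,De}, Morse--Bott potentials in \cite{ABM}, and singular analytic wells joined by a Morse saddle in \cite{WZ}.

In infinite dimensions, sharp transition times are known for equations of Allen--Cahn type \cite{Ba,BG13}. The closest work to ours is that of Brooks and Di Ges\`u \cite{BD}, which extends \cite{BD21}. They treat $F=\frac12|\cdot|^2+U$, with $U$ defined on an abstract Wiener space, and prove the Eyring--Kramers law for $\lambda_\beta^{(1)}$. Their theorem requires exactly two local minima, nondegeneracy of every critical point, $U\in C^3$, and an admissibility condition on the unstable directions. We keep their framework and drop these four conditions.

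\medskip
{\bf Main results.} Theorem~\ref{thm:red} assumes only $U\in C^2$ and confinement. For every $\eps>0$ it gives a finite-dimensional space $V$ such that
\[
\bigl|1/\lambda_\beta^{(k)}-1/\lambda_{\beta,V}^{(k)}\bigr|\le\eps/\lambda_{\beta,V}^{(k)}+C\qquad\text{for all }k\ge1\text{ and all large }\beta .
\]
Here $\lambda^{(k)}_{\beta,V}$ are the eigenvalues of the diffusion on $V$ whose potential is obtained by minimizing $F$ in the directions orthogonal to $V$. The space $V$ does not depend on $\beta$. Thus every eigenvalue that tends to zero, exponentially or not, is governed by a finite-dimensional problem.

Theorem~\ref{thm:EK} identifies the exponentially small eigenvalues, up to a factor $1+o(1)$, with those of an explicit finite network. For nondegenerate wells and saddles and $U\in C^3$ the relative error is $O(\beta^{-1/2})$, so the theorem contains \cite[Theorem 2.2]{BD}. We have no closed formula for a saddle whose Hessian is nonnegative with a kernel of dimension at least two, or for a non-isolated saddle that is not Morse--Bott. In these cases only Theorem~\ref{thm:red} applies.

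The reduced potential is the saddle point reduction of Amann and Zehnder \cite{AZ}. Combining Poincar\'e inequalities on fibres with an estimate for the marginal is the two-scale method of \cite{GOVW,LL}; see \cite{NKBC} for eigenvalues of effective dynamics. Our estimates at saddles adapt the capacity bounds of \cite{BEGK}. The main new ingredients are a subspace adapted to both $A$ and $\nabla^2U$, and an average over the fibres whose weight does not depend on the base point. Together they make all errors relative, which is essential for exponentially small eigenvalues.

\medskip
{\bf Applications.} For the Cahn--Hilliard equation on $(0,\ell)$, the law is proved in \cite{BD} for zero mass and $\pi<\ell<\pi+\epsilon_0$, with $\epsilon_0$ small. We prove it for all lengths and masses, and make it explicit for zero mass and every $\ell>\pi$. We also compute the spectral gap of the periodic Allen--Cahn equation when the saddles form a circle, a case left aside in \cite{BD}.

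\medskip
{\bf Outline of the paper.} Section~\ref{sec2} contains the setting and the statements. Theorem~\ref{thm:red} is proved in Section~\ref{sec3} and Theorem~\ref{thm:EK} in Section~\ref{sec4}. Section~\ref{sec5} treats the examples.

\section{Setting and main results}\label{sec2}

\noindent
Let $(B,H,\gamma)$ be an abstract Wiener space. We write $|\cdot|$ and $\la\cdot,\cdot\ra$ for the norm and scalar product of $H$, and regard $B^*$ as a subspace of $H$. Let $U\in C^2(B)$ and
\[
F=\tfrac12|\cdot|^2+U\ \text{ on }H,\qquad \cS=\{x\in H:\nabla F(x)=0\}.
\]
Gradients and Hessians are taken along $H$. By Goodman's theorem \cite[Theorem I.4.6]{Kuo} and the closed graph theorem, $x\mapsto\nabla^2U(x)$ is continuous on $B$ for the trace norm $\|\cdot\|_1$. We refer to \cite{Bo} for the standard facts on Gaussian measures used below.

Let $A\ge a>0$ be selfadjoint on $H$, and let $\cK\subset B^*$ be a core for $\sqrt A$. A \emph{cylindrical function} is a $C^1_b$ function of finitely many elements of $\cK$. Let $\gamma_\beta$ be the image of $\gamma$ under $x\mapsto\beta^{-1/2}x$. We set
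\[
d\mu_\beta=e^{-\beta U}d\gamma_\beta,\qquad \cE[f]=\frac1\beta\int_B|\sqrt A\,\nabla f|^2d\mu_\beta,\qquad \|f\|^2=\int_Bf^2d\mu_\beta ,
\]
and let $\lambda^{(k)}_\beta$ be the infimum of $\sup_{f\in X\setminus0}\cE[f]/\|f\|^2$ over all $(k+1)$-dimensional spaces $X$ of cylindrical functions. These are the min--max values of the generator. Normalizing $\mu_\beta$ would not change them.

\begin{assumption}\label{A1}
The function $U$ is bounded below and $\cS$ is bounded in $H$. For every $r>0$ there is $c>0$ such that, for large $\beta$,
\[
\frac1\beta\int_B|\nabla f|^2d\mu_\beta\ge c\|f\|^2
\]
for all bounded Lipschitz $f$ on $B$ that vanish within $B$-distance $r$ of $\cS$.
\end{assumption}

\noindent
By \cite[Theorem 3.4]{BD}, Assumption~\ref{A1} holds if $U$ is bounded below, $\|DU(x)\|_{B^*}\le Ce^{C\|x\|_B^2}$, and
\begin{equation}\label{witten}
\liminf_{\beta\to\infty}\ \inf_{x\in B}\Bigl(\tfrac14|\nabla U(x)|^2+\tfrac12DU(x)[x]-\tfrac1{2\beta}\operatorname{tr}\nabla^2U(x)\Bigr)>-\infty .
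\end{equation}
Closed balls of $H$ are compact in $B$, and $x=-\nabla U(x)$ on $\cS$. Hence $\cS$ is compact in $H$.

Fix $L>\max_\cS F$. For a subspace $V\subset\cK$ of finite dimension $n$, let $P$ be the orthogonal projection onto $V$, extended continuously to $B$, and let $Q=1-P$. Define the operator $A_V$ on $V$ by $\la v,A_Vv\ra=|\sqrt Av|^2$, and put
\begin{gather*}
\Phi(y)=\inf\{F(x):x\in H,\ Px=y\},\qquad D=\{y\in V:\Phi(y)<L\},\\
d\rho_\beta=\Bigl(\frac\beta{2\pi}\Bigr)^{n/2}e^{-\beta\Phi}dy,\qquad \cE^V[g]=\frac1\beta\int_D\la\nabla g,A_V\nabla g\ra\,d\rho_\beta .
\end{gather*}
Let $\lambda^{(k)}_{\beta,V}$ be the min--max values of $\cE^V$ on $C^1(\overline D)\subset L^2(D,\rho_\beta)$, that is, the Neumann eigenvalues.

\begin{theorem}\label{thm:red}
Under Assumption~\ref{A1}, for every $\eps>0$ there are a finite-dimensional $V\subset\cK$ and constants $C,\beta_0$ such that $\Phi$ is $C^2$ near $\overline D$, the set $D$ is a bounded connected $C^2$ domain, and
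\[
\Bigl|\frac1{\lambda^{(k)}_\beta}-\frac1{\lambda^{(k)}_{\beta,V}}\Bigr|\le\frac\eps{\lambda^{(k)}_{\beta,V}}+C\qquad\text{for all }k\ge1,\ \beta\ge\beta_0 .
\]
\end{theorem}

\noindent
For the explicit law we need some local quantities. At $z\in\cS$, let $E_z$ be the kernel of $\nabla^2F(z)$, let $d$ be its dimension, and let $\det'$ be the Fredholm determinant on $E_z^\perp$. The \emph{index} of $z$ is the number of negative eigenvalues of $\nabla^2F(z)$. If it equals one, we set
\begin{equation}\label{alpha}
\alpha(z)=\sup_{v\ne0}\frac{-\la v,\nabla^2F(z)v\ra}{\la v,A^{-1}v\ra}.
\end{equation}
The supremum is attained. Indeed, $\nabla^2U(z)$ is compact, so unit vectors with a positive numerator cannot converge weakly to zero, and weak lower semicontinuity applies. Thus $-\alpha(z)$ is the negative eigenvalue of $A\nabla^2F(z)$. The \emph{reduced function} at $z$ is
\[
\psi_z(t)=F(z+t+\phi(t))-F(z),\qquad t\in E_z\text{ small},
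\]
where $\phi(t)\in E_z^\perp$ is the small solution of $\nabla F(z+t+\phi(t))\in E_z$.

A component $\Sigma$ of $\cS$ is \emph{Morse--Bott} if it is a compact $C^1$ manifold with tangent spaces $E_z$. This includes nondegenerate points. For a function $b$ on a component $\Sigma$ at level $F=h$, we define
\[
\cZ_\Sigma[b]=e^{-\beta h}\Bigl(\frac\beta{2\pi}\Bigr)^{d/2}\times
\begin{cases}
\displaystyle\int_\Sigma b\,|{\det}'\nabla^2F|^{-1/2}\,d\mathrm{vol}&\text{if $\Sigma$ is Morse--Bott},\\[2mm]
\displaystyle b(z)\,|{\det}'\nabla^2F(z)|^{-1/2}\int_{|t|<r}e^{-\beta\psi_z}dt&\text{if }\Sigma=\{z\},
\end{cases}
\]
with $r$ small and fixed.

A \emph{well} is a component of $\cS$ that consists of local minima. A \emph{pass} is a component, at a level $h$, that meets the closures of at least two components of $\{F<h\}$.

\begin{assumption}\label{A2}
The set $\cS$ has finitely many components and $F$ is constant on each. Every pass $\Sigma$ is of one of the following types, and we define its conductance $c_\Sigma$ accordingly.
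\begin{itemize}
\item[(P1)] $\Sigma$ is Morse--Bott of index one. Then $c_\Sigma=\cZ_\Sigma[\alpha/2\pi]$.
\item[(P2)] $\Sigma$ is a point of index one, with arbitrary kernel. Again $c_\Sigma=\cZ_\Sigma[\alpha/2\pi]$.
\item[(P3)] $\Sigma=\{z\}$ has index zero and $E_z=\mathbb Re$, where $|e|=1$. Then
\[
c_\Sigma=\frac{e^{-\beta F(z)}\,({\det}'\nabla^2F(z))^{-1/2}}{\sqrt{2\pi\beta}\;\la e,A^{-1}e\ra\int_{-r}^re^{\beta\psi_z(te)}dt}.
\]
\end{itemize}
\end{assumption}

\begin{remark}\label{rem:index}
A component at level $h$ whose points all have index at least two is never a pass. To see this, take a point $z$ of it and a plane $Y$ on which $\nabla^2F(z)<0$. In a thin cylinder $\{z+y+w:y\in Y,\ |y|\le r,\ w\perp Y,\ |w|<r'\}$, the function $F$ is concave along $Y$, and $F<h$ on the connected set $\{|y|=r\}$. Each point with $F<h$ is joined to that set by a ray along which $F$ decreases. So exactly one component of $\{F<h\}$ comes near $z$, and it depends on $z$ in a locally constant way. In particular, Assumption~\ref{A2} holds for all Morse and Morse--Bott potentials.
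\end{remark}

\noindent
Let $M_1,\dots,M_{k_0}$ be the wells. Put $m_i=\mu_\beta(O_i)$, where $O_i\supset M_i$ is open in $B$ and $F>F(M_i)$ on $(\overline{O_i}\cap H)\setminus M_i$. By the Gaussian large deviation principle, $m_i=e^{-\beta F(M_i)+o(\beta)}$, and the choice of $O_i$ affects $m_i$ only by an exponentially small relative amount.

We will see that a pass $\Sigma$ at level $h$ touches exactly two components $\cC_\pm$ of $\{F<h\}$, and that each contains a well. Choose any wells $M_{i_\pm(\Sigma)}\subset\cC_\pm$. Let $\hat\lambda^{(0)}_\beta\le\dots\le\hat\lambda_\beta^{(k_0-1)}$ be the eigenvalues of the form
\[
\cN[u]=\sum_\Sigma c_\Sigma\bigl(u_{i_+(\Sigma)}-u_{i_-(\Sigma)}\bigr)^2\quad\text{relative to}\quad\|u\|_m^2=\sum_im_iu_i^2,\qquad u\in\mathbb R^{k_0}.
\]

\begin{theorem}\label{thm:EK}
Under Assumptions~\ref{A1} and~\ref{A2}, as $\beta\to\infty$,
\begin{equation}\label{EK}
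\lambda_\beta^{(k)}=\hat\lambda_\beta^{(k)}\,(1+o(1)),\qquad1\le k\le k_0-1 .
\end{equation}
These eigenvalues are exponentially small, while $\liminf\beta^{-1}\log\lambda_\beta^{(k_0)}\ge0$. If $M_i$ is a point or is Morse--Bott, then $m_i\sim\cZ_{M_i}[1]$.

If in addition $U\in C^3(B)$ and all wells and passes are nondegenerate points, then \eqref{EK} holds with $O(\beta^{-1/2})$ in place of $o(1)$, and with
\[
m_i=\frac{e^{-\beta F(M_i)}}{\sqrt{\det\nabla^2F(M_i)}},\qquad c_z=\frac{\alpha(z)}{2\pi}\frac{e^{-\beta F(z)}}{\sqrt{|\det\nabla^2F(z)|}} .
\]
\end{theorem}

\begin{remark}
For two wells, $\hat\lambda^{(1)}_\beta=(m_1^{-1}+m_2^{-1})\sum_\Sigma c_\Sigma$, which gives both formulas of \cite[Theorem 2.2]{BD}. In that paper $\cK$ is only assumed to be dense in $H$. One then replaces $A$ by the operator associated with the closure of its form on $\cK$. This does not change $\cE$. Under the hypothesis $\eta_x\in\cK_A$ made there, it does not change $\alpha$ either.
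\end{remark}

\section{Proof of the dimension reduction}\label{sec3}

\noindent
Throughout, $\beta$ is large and $0<\eps<1/5$. The constants $C,c>0$ may depend on $V$ but not on $\beta$. In this section the constants in $O(\eps)$ are absolute.

\subsection{Choice of the subspace}
The ball $\cB=\{x\in H:|x|^2\le2(L+1-\inf U)\}$ contains $\{F\le L+1\}$ and is compact in $B$. Put $R_x(w)=U(x+w)-U(x)-DU(x)[w]$. By compactness, and since $U$ is bounded below, there are $r_0,C_0>0$ such that for all $x\in\cB$
\begin{equation}\label{rem}
\begin{aligned}
&R_x(w)\ge-C_0\|w\|_B^2&&\text{for all }w\in B,\\
&|R_x(w)|\le C_0\|w\|_B^2,\quad\|\nabla^2U(x+w)-\nabla^2U(x)\|_1\le\tfrac14&&\text{for }\|w\|_B\le r_0 .
\end{aligned}
\end{equation}
Let $\gamma^\perp$ and $\gamma_\beta^\perp$ be the images of $\gamma$ and $\gamma_\beta$ under $Q$.

\begin{proposition}\label{prop:V}
There is a finite-dimensional $V\subset\cK$ such that, for all $x\in\cB$:
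\begin{itemize}
\item[(a)] $\|Q\nabla^2U(x)\|_1\le\eps$;
\item[(b)] $\la u,A^{-1}u\ra\le(1+\eps)\la Pu,A_V^{-1}Pu\ra$ whenever $\nabla^2F(x)u\in V$;
\item[(c)] $\int e^{C_0\|w\|_B^2}\gamma^\perp(dw)\le1+\eps^2$.
\end{itemize}
\end{proposition}

\begin{proof}
For any finite-dimensional $V\subset H$, define $Px$ by Paley--Wiener integrals and put $s(V)=\int\|Qx\|_B^2d\gamma$. This quantity decreases when $V$ grows and depends continuously on a basis of $V$. It tends to zero along the spans of any orthonormal basis of $H$. By Fernique's theorem, (c) holds if $s(V)$ is small enough.

Let $\kappa>0$ be small. Rounding the spectrum of $A$ down to the points $a(1+\kappa)^j$ gives an operator $\tilde A$ with $\tilde A\le A\le(1+\kappa)\tilde A$ and an orthonormal basis of eigenvectors. The set $\nabla^2U(\cB)$ is compact in trace norm. So there is a span $V_0$ of finitely many basis vectors with $s(V_0)\le\kappa$ and $\|Q_{V_0}\nabla^2U\|_1\le\kappa$ on $\cB$.

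Let $\Lambda$ be the largest eigenvalue of $\tilde A$ on $V_0$, and let $\Pi=1_{[0,\Lambda]}(\tilde A)$. Enlarge $V_0$ to $V$ by adding finitely many basis vectors from the range of $\Pi$, so that $\|\Pi Q\nabla^2U\|_1\le\kappa\sqrt{a/\Lambda}$ on $\cB$. If $\nabla^2F(x)u\in V$, then $Qu=-Q\nabla^2U(x)u$. Therefore
\begin{gather*}
\la Qu,\tilde A^{-1}Qu\ra\le a^{-1}|\Pi Qu|^2+\Lambda^{-1}|Qu|^2\le2\kappa^2\Lambda^{-1}|u|^2,\\
\la Pu,\tilde A^{-1}Pu\ra\ge\Lambda^{-1}|Pu|^2\ge(1-\kappa^2)\Lambda^{-1}|u|^2 .
\end{gather*}
Since $V$ is invariant under $\tilde A$ and $A_V\le(1+\kappa)\tilde A|_V$, we obtain (b) with the factor $(1+\kappa)(1+3\kappa^2)$.

Finally, replace a basis of $V$ by elements of $\cK$ that are close to it in the graph norm of $\sqrt A$. The operators $P$ and $A_V^{-1}P$ change little in norm, and in (b) we have $u=(1+Q\nabla^2U(x))^{-1}Pu$. For small $\kappa$, all three bounds therefore survive.
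\end{proof}

\noindent
Fix such a $V$. By (a), $F$ is uniformly convex on each set $\cB\cap P^{-1}(y)$. If $\Phi(y)<L+1$, the infimum defining $\Phi(y)$ is thus attained at a unique point $\xi(y)$, characterized in $\cB\cap P^{-1}(y)$ by $Q\nabla F(\xi(y))=0$. By the implicit function theorem, $\xi$ is $C^1$. Moreover $\nabla\Phi=\nabla F\circ\xi$, so $\Phi$ is $C^2$ and
\begin{equation}\label{Dxi}
P\,D\xi(y)v=v,\qquad\nabla^2F(\xi(y))\,D\xi(y)v=\nabla^2\Phi(y)v\in V .
\end{equation}
For $t\le L$, the fibres of $P:\{F<t\}\to\{\Phi<t\}$ are convex and $\xi$ is a continuous section. Hence $P$ induces bijections between the components of sublevel sets, the critical points, the wells and the passes of $F$ and those of $\Phi$.

Since $F$ is coercive and $\nabla U$ is compact on $H$, the Palais--Smale condition holds. By the deformation lemma, $\{F<t\}$ is connected for $t>\max_\cS F$. For such $t\le L$, the set $\{\Phi<t\}$ is then a bounded connected $C^2$ domain.

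\subsection{Analysis along the fibres}
The tube
\[
\Omega=\{x\in B:Px\in D,\ \|x-\xi(Px)\|_B<r_0\}
\]
is an open neighborhood of $\cS$. We write $\|\cdot\|_\Omega$ for the norm of $L^2(\Omega,\mu_\beta)$, and $\|\cdot\|_\rho$ for that of $L^2(D,\rho_\beta)$.

\begin{proposition}\label{prop:fib}
As measures on $D$,
\begin{equation}\label{marg}
(1-O(\eps))\rho_\beta\le P_*(1_\Omega\mu_\beta)\le P_*\mu_\beta\le(1+\eps)\rho_\beta .
\end{equation}
There is a linear map $T$ from cylindrical functions to $C^1(\overline D)$ such that $Tf(y)$ is an average of $f$ over $P^{-1}(y)$, and
\begin{align}
\cE^V[Tf]&\le(1+O(\eps))\,\cE[f],\label{T1}\\
\|f-Tf\circ P\|_\Omega^2&\le C\cE[f],\label{T2}\\
\|f\|^2&\le(1+C/\beta)\|f\|_\Omega^2+C\cE[f].\label{T3}
\end{align}
\end{proposition}

\begin{proof}
Under $\gamma_\beta$, the components $Px$ and $Qx$ are independent. Shift $Qx$ by $Q\xi(y)=-Q\nabla U(\xi(y))$. The terms linear in $w$ cancel in the Cameron--Martin formula, and for $f\ge0$ we get
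\[
\int_{P^{-1}(D)}f\,d\mu_\beta=\int_D\int f(\xi(y)+w)\,e^{-\beta R_{\xi(y)}(w)}\gamma^\perp_\beta(dw)\,\rho_\beta(dy).
\]
By \eqref{rem} and (c), the inner measure has mass at most $1+\eps$. Let $\pi_y$ be its restriction to $\{\|w\|_B<r_0\}$. Let $\sigma$ be $\gamma_\beta^\perp$ conditioned on $\{C_0\beta\|w\|_B^2\le\eps\}$. By (c) and Markov's inequality, this event has probability at least $1-\eps$. Hence \eqref{rem} gives
\begin{equation}\label{dom}
\sigma\le(1+O(\eps))\,\pi_y\qquad\text{for every }y\in D .
\end{equation}
This proves \eqref{marg}.

Define $Tf(y)=\int f(\xi(y)+w)\,\sigma(dw)$. Since $\sigma$ does not depend on $y$,
\[
\la\nabla Tf(y),v\ra=\int\la\nabla f(\xi(y)+w),D\xi(y)v\ra\,\sigma(dw).
\]
By \eqref{Dxi}, property (b) applies to $u=D\xi(y)v$. The Cauchy--Schwarz inequality gives
\[
\la\nabla Tf(y),v\ra^2\le(1+\eps)\la v,A_V^{-1}v\ra\int|\sqrt A\,\nabla f(\xi(y)+w)|^2\sigma(dw).
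\]
Take $v=A_V\nabla Tf(y)$, use \eqref{dom} and integrate in $y$. This yields \eqref{T1}.

On the convex set $\{\|w\|_B<r_0\}$, the Hessian of $\frac12|w|^2+R_{\xi(y)}(w)$ along $V^\perp$ is at least $\frac12$. Write $f$ for $f(\xi(y)+\cdot)$ and $\bar f$ for its $\pi_y$-mean. The Brascamp--Lieb inequality \cite{BL} gives
\[
\int|f-\bar f|^2d\pi_y\le\frac2\beta\int|\nabla f|^2d\pi_y .
\]
To justify this in infinite dimensions, replace $w$ by its finite-dimensional projections. They converge almost surely in $B$, and the sphere of radius $r_0$ is a null set, so dominated convergence applies. By \eqref{dom}, $|Tf(y)-\bar f|^2\le C\int|f-\bar f|^2d\pi_y$. Since $A\ge a$, integration in $y$ gives \eqref{T2}.

Finally, take a Lipschitz cutoff $\chi$ on $B$ that vanishes near $\cS$ and equals $1$ near $B\setminus\Omega$. Assumption~\ref{A1} gives $\|\chi f\|^2\le C\cE[f]+C\beta^{-1}\|f\|^2_\Omega$, which implies \eqref{T3}.
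\end{proof}

\subsection{Comparison of the spectra}
We use the following form of the min--max principle. Let $q$ and $q'$ be nonnegative forms with min--max values $\lambda_k$ and $\lambda_k'$, and let $T$ be linear. Then
\begin{equation}\label{comp}
q'[Tf]\le\kappa_1q[f],\quad\|f\|^2\le\kappa_2\|Tf\|^2+Cq[f]\ \text{ for all }f\quad\Longrightarrow\quad\frac1{\lambda_k}\le\frac{\kappa_1\kappa_2}{\lambda'_k}+C .
\end{equation}
Indeed, every $(k+1)$-dimensional space contains some $f\neq0$ with $\lambda_k'\|Tf\|^2\le q'[Tf]$.

\begin{proof}[Proof of Theorem~\ref{thm:red}]
By \eqref{marg}, \eqref{T2} and \eqref{T3}, $\|f\|^2\le(1+O(\eps))\|Tf\|^2_\rho+C\cE[f]$. With \eqref{T1} and \eqref{comp}, this gives $1/\lambda_\beta^{(k)}\le(1+O(\eps))/\lambda_{\beta,V}^{(k)}+C$.

For the converse, fix $\max_\cS F<L_0<L_1<L$. Let $g\in C^1(\overline D)$, and let $\bar g$ be its Lebesgue mean on $\{\Phi<L_1\}$. The flow of $\nabla\Phi/|\nabla\Phi|^2$ identifies $\{L_0\le\Phi\le L\}$ with $\{\Phi=L_0\}\times[L_0,L]$ by a $C^1$ diffeomorphism. On each flow line, for $s_0\in[L_0,L_1]$, Hardy's inequality $\int_{s_0}^L|g-g(s_0)|^2e^{-\beta s}\le4\beta^{-2}\int_{s_0}^L|\partial_sg|^2e^{-\beta s}$ gives
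\[
\int_{L_1}^L|g-\bar g|^2e^{-\beta s}ds\le\frac8{\beta^2}\int_{L_0}^L|\partial_sg|^2e^{-\beta s}ds+\frac2\beta e^{-\beta L_1}|g(s_0)-\bar g|^2 .
\]
Average over $s_0$ and over the flow lines. For the last term use the unweighted Poincar\'e inequality on $\{\Phi<L_1\}$, where $e^{-\beta L_1}\le e^{-\beta\Phi}$. We obtain
\[
\int_{\{L_1<\Phi<L\}}|g-\bar g|^2d\rho_\beta\le C\cE^V[g].
\]
Let $\chi\in C^1_c(D)$ equal $1$ on $\{\Phi\le L_1\}$, and put $\tilde g=\bar g+\chi\,(g-\bar g)$. Then $\|g-\tilde g\|_\rho^2\le C\cE^V[g]$ and $\cE^V[\tilde g]\le(1+C\beta^{-1/2})\cE^V[g]$. The function $f=\tilde g\circ P$ is cylindrical, and \eqref{marg} yields
\[
\cE[f]\le(1+O(\eps))\cE^V[g],\qquad\|g\|^2_\rho\le(1+O(\eps))\|f\|^2+C\cE^V[g].
\]
Apply \eqref{comp} to the map $g\mapsto f$, and rename $\eps$.
\end{proof}

\section{Exact asymptotics}\label{sec4}

\noindent
We now add Assumption~\ref{A2} and keep the notation of Section~\ref{sec3}. Corresponding wells, passes and components of sublevel sets of $F$ and $\Phi$ are denoted by the same letters. Every component of $\{\Phi<t\}$, $t\le L$, contains a well, namely the critical component through a minimizer of $\Phi$ on it. In particular there are finitely many such components.

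\subsection{Analysis in the wells}
Let $\delta>0$ be small. Choose regular values $t_0<\dots<t_q=L$ of $\Phi$, with $t_0<\min\Phi$ and mesh at most $\delta$, such that each interval $(t_{j-1},t_j)$ contains at most one critical value. Let $D_i$ be the component of $\{\Phi<t_j\}$ containing $M_i$, where $t_j$ is the first level above $F(M_i)$. As $\delta\to0$, the set $D_i$ shrinks to $M_i$, so we may assume that $\overline{D_i}$ contains no other critical point. We take $O_i=\Omega\cap P^{-1}(D_i)$ in the definition of $m_i$.

For a cylindrical $f$, put $g=Tf$ and let $u_i=u_i(f)$ be the Lebesgue mean of $g$ on $D_i$.

\begin{proposition}\label{prop:wells}
We have
\begin{equation}\label{norm}
\|f\|=(1+O(\beta^{-1}))\|u(f)\|_m+O\bigl(e^{2\beta\delta}\cE[f]^{1/2}\bigr).
\end{equation}
If $h$ is a critical value, $\cC$ is a component of $\{\Phi<h\}$ containing $M_i$, and $Y\subset\cC$ is compact, then
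\begin{equation}\label{anchor}
\int_Y|g-u_i|^2dy\le e^{\beta(h-c)}\cE^V[g].
\end{equation}
\end{proposition}

\begin{proof}
Let $t$ be a regular value and $\cC'\supset D_i$ a component of $\{\Phi<t\}$. The unweighted Poincar\'e inequality on $\cC'$ gives
\begin{equation}\label{poinc}
\int_{\cC'}|g-u_i|^2dy\le C\beta^{1-n/2}e^{\beta t}\,\cE^V[g].
\end{equation}
For $t<h$ close to $h$, one such component contains $Y\cup D_i$. This proves \eqref{anchor}.

The bands $\cC'\cap\{\Phi\ge t_{j-1}\}$, where $\cC'$ runs through the components of $\{\Phi<t_j\}$, form a finite partition of $D$. On each band put $\bar u=u_i$, where $M_i$ is a deepest well of $\cC'$. By \eqref{poinc}, $\|g-\bar u\|^2_\rho\le C\beta e^{\beta\delta}\cE^V[g]$. Proposition~\ref{prop:fib} then gives
\begin{equation}\label{step}
\|f-\bar u\circ P\|_\Omega^2\le e^{3\beta\delta}\cE[f].
\end{equation}
A band on which we have put $\bar u=u_i$ either equals $D_i$ or satisfies $t_{j-1}>F(M_i)$. In the second case its mass is exponentially smaller than $m_i$. Hence $\|\bar u\circ P\|_\Omega=(1+O(e^{-c\beta}))\|u\|_m$, and \eqref{norm} follows from \eqref{step} and \eqref{T3}.
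\end{proof}

\subsection{The local data}
For any closed complement $G$ of $E_z$, define $\psi_G$ like $\psi_z$, but with $\phi(t)\in G$ and $DF(z+t+\phi(t))|_G=0$.

\begin{proposition}\label{prop:compl}
Let $G,G'$ be two complements. If $\psi_G$ has a strict local minimum (maximum) at $0$, then so has $\psi_{G'}$, and $\int_{|t|<r}e^{-\beta|\psi_G|}dt\sim\int_{|t|<r}e^{-\beta|\psi_{G'}|}dt$.
\end{proposition}

\begin{proof}
Let $x=z+t+\phi(t)$ be the point defining $\psi_G(t)$. Then $|\nabla F(x)|\le C|\nabla\psi_G(t)|$. Let $t'$ be the component of $x-z$ in $E_z$ along $G'$. The point defining $\psi_{G'}(t')$ is the nondegenerate critical point of $F$ on $x+G'$, so it lies within $C|\nabla F(x)|$ of $x$. Hence $|\psi_{G'}(t')-\psi_G(t)|\le C_1|\nabla\psi_G(t)|^2$. Since $\nabla^2\psi_G(0)=0$, for small $t$ this implies
\[
\psi_G\bigl(t-2C_1\nabla\psi_G(t)\bigr)\le\psi_{G'}(t')\le\psi_G\bigl(t+2C_1\nabla\psi_G(t)\bigr).
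\]
The three arguments are $C^1$ functions of $t$ that vanish at $0$ and have the identity as derivative there. Both claims follow by a change of variables.
\end{proof}

\noindent
Let $c^V_\Sigma$ be given by the formulas of Assumption~\ref{A2}, applied to $(V,\Phi,A_V)$. We claim that
\begin{equation}\label{cV}
\limsup_{\beta\to\infty}|c_\Sigma^V/c_\Sigma-1|\to0\qquad\text{as }\eps\to0 .
\end{equation}
Let $z\in\Sigma$. The form $\la v,\nabla^2\Phi(Pz)v\ra$ is the minimum of $\la u,\nabla^2F(z)u\ra$ over $Pu=v$, attained at $u=D\xi(Pz)v$. So the index is unchanged and the kernel is $PE_z$. By (a), $|Qu|\le\eps|u|$ on $E_z$, and
\[
\|\nabla^2\Phi(Pz)P+Q-\nabla^2F(z)\|_1=O(\eps).
\]
Since $\det'$ is the determinant of the operator plus the projection onto its kernel, the determinants converge uniformly on $\Sigma$. So do the volume elements. Duality gives $\la Pu,A_V^{-1}Pu\ra\le\la u,A^{-1}u\ra$ for all $u$. Together with (b) and \eqref{alpha}, this yields $\alpha\le\alpha^V\le(1+\eps)\alpha$, and it also controls $\la e,A^{-1}e\ra$ in (P3). Lastly, the reduced function of $\Phi$ for a complement $G_V$, evaluated at $Pt$, equals that of $F$ for $G_V\oplus V^\perp$, evaluated at $t$. Proposition~\ref{prop:compl} applies, because the next subsection shows that these functions have a strict minimum in (P2) and a strict maximum in (P3). This proves \eqref{cV}.

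\subsection{Analysis around the passes}
Here we use the scalar product $\la\cdot,A_V^{-1}\cdot\ra$ on $V$, for which the mobility is the identity, and we suppress the constant Jacobian. This is harmless. The density $|\det'|^{-1/2}d\mathrm{vol}$ on the kernel is the quotient of $dy$ by the volume that the Hessian induces on $V/\ker$, so it does not depend on the scalar product.

With $V$ fixed, the symbols $\approx$ and $\lesssim$ allow a factor that is as close to $1$ as we wish, provided the box below is chosen suitably small and $\beta$ is large. We write $\cE^V_\Sigma$ for the part of $\cE^V$ coming from that box.

\begin{proposition}\label{prop:pass}
A pass $\Sigma$ at level $h$ touches exactly two components $\cC_\pm$ of $\{\Phi<h\}$. It has arbitrarily small neighborhoods $\Psi([-r,r]\times\overline N)$, called boxes, with $\Psi$ a $C^1$ embedding, such that:
\begin{itemize}
\item[(i)] in the box, $\{\Phi\le h,\ t=0\}=\Sigma$ and $\{\Phi\le h,\ \pm t>0\}\subset\overline{\cC_\pm}$;
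\item[(ii)] $c_\Sigma^V(u_{i_+}-u_{i_-})^2\lesssim\cE^V_\Sigma[g]+e^{-c\beta}\cE^V[g]$;
\item[(iii)] for each $r_1\in(0,r)$ there is a $C^1$ profile $\theta_\beta(t)$, equal to $0$ for $t\le-r_1$ and to $1$ for $t\ge r_1$, with $|\theta_\beta'|\le C\sqrt\beta$ and $\cE^V_\Sigma[\theta_\beta]\lesssim c^V_\Sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{The box in cases (P1) and (P2).} Let $\nu$ be the unit eigenvector of $\nabla^2\Phi$ on $\Sigma$ with eigenvalue $-\alpha$, and extend $\alpha$ continuously. Take a smooth field $X$ that is close to $\nu/\sqrt\alpha$ on $\Sigma$. In case (P2), take $X=\nu/\sqrt\alpha$ constant. Near $\Sigma$, the set $\{D\Phi[X]=0\}$ is a $C^1$ hypersurface containing $\Sigma$, with normal close to $\nu$. Let $N$ be a small connected neighborhood of $\Sigma$ in it, with surface measure $dw$, and put $\Psi(t,w)=w+tX(w)$. For small $r$ this is an embedding, and
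\[
\Phi(w)-\Phi\circ\Psi\approx\tfrac12t^2,\quad-\partial_t(\Phi\circ\Psi)\approx t,\quad|\partial_t\Psi|^{-2}\approx|\nabla t|^2\approx\alpha,\quad dy\approx\alpha^{-1/2}dt\,dw .
\]
Shrink $N$ so that $\Phi<h$ on the two ends $\{r/2\le\pm t\le r\}$. Increasing $|t|$ joins each point of the box with $\Phi<h$ to an end, within $\{\Phi<h\}$. Since $\Sigma$ is a pass, the two ends lie in different components $\cC_\pm$, and no other component touches $\Sigma$. (If $\nu$ could not be oriented along $\Sigma$, the same construction with $X$ defined up to sign would give a single connected end. So this case does not occur.)

It follows that $\Phi\ge h$ on $N$, since otherwise a $t$-line would join the ends. A point of $N$ with $\Phi=h$ is then critical, hence lies in $\Sigma$. After a further slight shrinking of $N$, (i) holds. Put $b=\alpha$.

\emph{The box in case (P3).} Let $e$ be a unit vector in the kernel, and let $\phi,\psi$ refer to the complement $e^\perp$. Put $\Psi(t,w)=z+te+\phi(te)+w$, for $w$ in a small ball $N\subset e^\perp$. Then $D\Psi(0)$ is an isometry, $\Phi\circ\Psi$ is strictly convex in $w$, and
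\[
\Phi\circ\Psi-h-\psi(te)\approx\tfrac12D^2\Phi(z)[w,w].
\]
Since $z$ is isolated, $\psi$ is strictly monotone on each side of $0$. Shrinking $w$ joins each point with $\Phi<h$ to the axis $w=0$. Since $z$ is a pass, $\psi<0$ on both sides, and the two half-axes lie in different components $\cC_\pm$. Shrink $N$ so that $\Phi<h$ on the ends. Then (i) holds. Put $b=1$.

\emph{Energy bounds.} In all cases define
\[
\omega(dw)=\frac1\beta\Bigl(\frac\beta{2\pi}\Bigr)^{n/2}b(w)^{1/2}\Bigl(\int_{-r}^re^{\beta\Phi(\Psi(t,w))}dt\Bigr)^{-1}dw .
\]
The Cauchy--Schwarz inequality on each $t$-line gives, for $r/2\le t\le r$,
\[
\int_N|g(\Psi(t,w))-g(\Psi(-t,w))|^2\omega(dw)\lesssim\cE^V_\Sigma[g].
\]
Average over $t$. The density of $\omega$ is at most $C\beta^ne^{-\beta h}$. By \eqref{anchor}, we may therefore replace $g$ on the two ends by $u_{i_\pm}$, at the cost $e^{-c\beta}\cE^V[g]$. This is (ii), with $\omega(N)$ in place of $c^V_\Sigma$.

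For (iii), take $\theta_\beta'$ proportional to $e^{-\beta t^2/2}$ in cases (P1) and (P2), and to $e^{\beta\psi(te)}$ in case (P3). Multiply it by a cutoff that is supported in $(-r_1,r_1)$ and equals $1$ near $0$. Integrating first in $t$ and then in $w$, the expansions above give $\cE^V_\Sigma[\theta_\beta]\lesssim\omega(N)$.

\emph{The mass of $\omega$.} It remains to show that $\omega(N)\approx c_\Sigma^V$. In case (P3) this is a Gaussian integral in $w$. In the other two cases
\[
\omega(N)\approx\Bigl(\frac\beta{2\pi}\Bigr)^{n/2}(2\pi\beta)^{-1/2}\int_N\alpha^{1/2}e^{-\beta\Phi}dw .
\]
In case (P1), apply Laplace's method in a $C^1$ tubular neighborhood of $\Sigma$ in $N$. In case (P2), write $N$ as a graph over $\nu^\perp$. On it $\Phi$ is a maximum over the lines parallel to $\nu$, hence a $C^2$ function. Its minimum over the directions orthogonal to the kernel is $h+\psi$, which has a strict minimum by (i), and we apply Laplace's method in these directions. In both cases there are $n-1-d$ Gaussian directions, with determinant $\approx|\det'\nabla^2\Phi|/\alpha$. The result is $c^V_\Sigma$.
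\end{proof}

\noindent
By \eqref{marg}, $m_i=(1+O(\eps))\rho_\beta(D_i)$. The same Laplace computation and the argument for \eqref{cV} then give $m_i\sim\cZ_{M_i}[1]$ when $M_i$ is a point or is Morse--Bott.

\subsection{Gluing of the levels}\label{sec:glue}
Let $h_1<\dots<h_J$ be the critical values, and let $h_{J+1}=L$. Let $\cN_j$ be the part of $\cN$ due to passes at level $h_j$. Let $X_j$ be the space of $v\in\mathbb R^{k_0}$ that take a common value $v_\cC$ on the wells of each component $\cC$ of $\{\Phi<h_j\}$. Then $X_1=\mathbb R^{k_0}$, and $X_{J+1}$ consists of the constants.

For a component $\cC$ of $\{\Phi<h_j\}$, let $K_\cC$ be the union of $\overline\cC$ and of those critical components at level $h_j$ that meet $\overline\cC$ and are not passes. A regular point lies in the closure of at most one $\cC$, so the compact sets $K_\cC$ intersect only in passes. A point at level $h_j$ outside all the $\overline\cC$ is a local minimum. Hence $\{\Phi\le h_j\}$ is the union of the sets $K_\cC$ and of the wells at level $h_j$. As there is no critical value in $(h_j,h_{j+1})$, the components of this set correspond to those of $\{\Phi<h_{j+1}\}$. Consequently,
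\begin{equation}\label{kernel}
X_{j+1}=\{v\in X_j:\cN_j[v]=0\}.
\end{equation}

\begin{proposition}\label{prop:net}
Let $\delta$ be small enough and $\beta^{-1}\le\vartheta\le1$. Suppose that for large $\beta$:
\begin{itemize}
\item[(L)] $\cN[u(f)]\le(1+\vartheta)\cE[f]$ for every cylindrical $f$;
\item[(U)] for each $j$ there is a linear map $v\mapsto f_v$ from $X_j$ to cylindrical functions with $u(f_v)=v$ and $\cE[f_v]\le(1+\vartheta)\cN_j[v]+e^{-\beta(h_j+c)}|v|^2$.
\end{itemize}
Then $\lambda^{(k)}_\beta=(1+O(\vartheta+\beta^{-1/2}))\hat\lambda_\beta^{(k)}$ for $1\le k<k_0$ and large $\beta$. The implied constant depends only on $J$.
\end{proposition}

\begin{proof}
Fix a complement $Y_j$ of $X_{j+1}$ in $X_j$. A pass at level $h$ has $c_\Sigma=e^{-\beta h+o(\beta)}$. By \eqref{kernel}, $\cN[v]=e^{-\beta h_j+o(\beta)}|v|^2$ on $Y_j$, and only passes at levels $\ge h_j$ contribute. For $i<j$, the cross term between $v_i\in Y_i$ and $v_j\in Y_j$ is therefore at most $e^{-\beta h_j+o(\beta)}|v_i||v_j|$. This is exponentially smaller than $(\cN[v_i]\cN[v_j])^{1/2}$. Writing $u=u_0+\sum_jv_j$, with $u_0$ constant and $v_j\in Y_j$, we conclude that $\sum_j\cN[v_j]\le2\cN[u]$.

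Put $f_u=u_0+\sum_jf_{v_j}$, so that $u(f_u)=u$. By (L), the quadratic form $u\mapsto(1+\vartheta)\cE[f_u]-\cN[u]$ is nonnegative. By (U), its value at $v_j$ is at most $5\vartheta\cN[v_j]$. By the Cauchy--Schwarz inequality, its value at $u$ is at most $10J\vartheta\cN[u]$. Thus $\cE[f_u]\le(1+O(\vartheta))\cN[u]$.

Now apply \eqref{comp} to $f\mapsto u(f)$ and to $u\mapsto f_u$, using \eqref{norm}. This gives
\[
1/\lambda_\beta^{(k)}=(1+O(\vartheta+\beta^{-1/2}))/\hat\lambda_\beta^{(k)}+O(e^{5\beta\delta}).
\]
Each pass lies strictly above its two wells, so $\hat\lambda_\beta^{(k)}\le e^{-c_*\beta}$, with $c_*>0$ independent of $\delta$. It suffices to take $5\delta<c_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EK}, general case]
We check (L) and (U) for any fixed $\vartheta>0$. Choose $\eps$ small, and then small boxes that are disjoint from each other and from the sets $\overline{D_i}$. Summing Proposition~\ref{prop:pass}(ii) over the passes and using \eqref{T1} and \eqref{cV} gives (L).

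For (U), let $v\in X_j$ and consider the passes at level $h=h_j$. Take an open neighborhood $O_\Sigma$ of each, and a cutoff $\chi_\Sigma$ that equals $1$ near $\overline{O_\Sigma}$ and is supported in the interior of the box. The compact sets $K_\cC\setminus\bigcup O_\Sigma$, and the sets $\overline{D_i}$ with $F(M_i)\ge h$, are pairwise disjoint. Choose $g_0\in C_c^\infty(D)$, linear in $v$ and independent of $\beta$, equal to $v_\cC$ and to $v_i$, respectively, near these sets. With $v_\pm=v_{\cC_\pm}$, define
\begin{equation}\label{trial}
g_v=\sum_\Sigma\chi_\Sigma\,\bigl[v_-+(v_+-v_-)\theta_\beta(t)\bigr]+\Bigl(1-\sum_\Sigma\chi_\Sigma\Bigr)g_0,\qquad f_v=g_v\circ P .
\end{equation}
Then $g_v=v_i$ on every $D_i$, so $u(f_v)=v$.

By Proposition~\ref{prop:pass}(i), we can take $r_1$ so small that, in each box, $\{\Phi\le h,\ |t|\le r_1\}\subset O_\Sigma$. Then $\nabla g_v$ vanishes in a fixed neighborhood of $\{\Phi\le h\}\setminus\bigcup O_\Sigma$. Since $|\nabla g_v|\le C\sqrt\beta\,|v|$, the energy outside $\bigcup O_\Sigma$ is at most $e^{-\beta(h+c)}|v|^2$. Inside we use Proposition~\ref{prop:pass}(iii). With \eqref{marg} and \eqref{cV}, this gives (U), and hence \eqref{EK}.

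Finally, every $(k_0+1)$-dimensional space contains some $f\ne0$ with $u(f)=0$. By \eqref{norm}, $\lambda^{(k_0)}_\beta\ge e^{-5\beta\delta}$ for large $\beta$, and $\delta$ is arbitrary.
\end{proof}

\subsection{The remainder in the nondegenerate case}
We fix one $V$ and verify (L) and (U) with $\vartheta=C\beta^{-1/2}$, working directly on $B$ near the passes. As in \cite{BD}, we use the Gaussian measure obtained by reversing the unstable direction.

Let $z$ be a pass at level $h$. Let $\nu$ be a maximizer in \eqref{alpha} with $\la\nu,A^{-1}\nu\ra=1$, and put $\eta=A^{-1}\nu$. Then $\nabla^2F(z)\nu=-\alpha\eta$ and $|\sqrt A\eta|=\la\eta,\nu\ra=1$. The form $\nabla^2F(z)$ is positive definite on $\eta^\perp$. Hence
\[
\nabla^2F(z)+2\alpha\,\eta\otimes\eta=\nabla^2F(z)\bigl(1-2\la\eta,\cdot\ra\nu\bigr)
\]
is positive definite, with determinant $\Delta_z=|\det\nabla^2F(z)|$.

Write $x=z+\tau\nu+w$, where $\tau=\la\eta,x-z\ra$ is a Paley--Wiener integral. Under the Gaussian measure centered at $z$ with precision $\beta(\nabla^2F(z)+2\alpha\,\eta\otimes\eta)$, the variables $\tau$ and $w$ are independent, and $\tau$ has variance $1/(\beta\alpha)$. Let $\pi$ be the law of $w$. The Cameron--Martin formula gives
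\begin{equation}\label{local}
d\mu_\beta=\Delta_z^{-1/2}e^{-\beta h}\sqrt{\beta\alpha/2\pi}\;e^{\beta\alpha\tau^2/2-\beta\varrho}\,d\tau\,\pi(dw),
\end{equation}
where $\varrho=O((|\tau|+\|w\|_B)^3)$ is the Taylor remainder of $U$ at $z$. On a small set $\Gamma_z=\{|\tau|\le r,\ \|w\|_B\le r'\}$, scaling and Fernique's theorem give
\begin{equation}\label{laplace}
\sqrt{\beta\alpha/2\pi}\int_{\Gamma_z}e^{-\beta\alpha\tau^2/2\pm\beta\varrho}\,d\tau\,\pi(dw)=1+O(\beta^{-1/2}).
\end{equation}
The same computation at a well, without the variable $\tau$, gives the stated $m_i$ with relative error $O(\beta^{-1/2})$.

For $x\in H$ near $z$ with $F(x)\le h$, Taylor's formula gives $|\tau|\ge c|x-z|$. By convexity in $w$, such a point $x\neq z$ lies in the closure of the component containing $z+\tau\nu$. We choose the sign of $\nu$ so that this component is $\cC_{\operatorname{sign}\tau}$.

\emph{Proof of (L).} Take $r'\ll r\ll1$, so that the sets $\Gamma_z$ are disjoint and contained in $\Omega$. Let $\varsigma_\pm$ be the law of $z\pm t\nu+w$, where $t$ is uniform on $[r/2,r]$ and $w$ has law $\pi$ conditioned on $\|w\|_B\le r'$. We have $|\partial_\nu f|\le|\sqrt A\,\nabla f|$. Integrating $\partial_\nu f$ along the $\tau$-lines and applying the Cauchy--Schwarz inequality with \eqref{local} and \eqref{laplace}, we get
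\[
c_z\Bigl(\int f\,d\varsigma_+-\int f\,d\varsigma_-\Bigr)^2\le(1+O(\beta^{-1/2}))\,\frac1\beta\int_{\Gamma_z}|\sqrt A\,\nabla f|^2d\mu_\beta .
\]
By \eqref{local}, $\varsigma_\pm\le e^{\beta(h-c_1)}\mu_\beta$ for some $c_1>0$, and $P$ maps the support of $\varsigma_\pm$ into a compact subset of $\cC_\pm$. None of this depends on $\delta$. Choose $\delta<c_1/4$ so small that, on these compact sets, $\bar u$ only takes values $u_i$ with $M_i\subset\cC_\pm$. By \eqref{step}, and by \eqref{anchor} with $Y=\overline{D_i}$,
\[
\int|f-u_{i_\pm}|^2d\varsigma_\pm\le e^{\beta(h-c)}\cE[f].
\]
Summing over the passes gives (L).

\emph{Proof of (U).} Define $f_v$ as in \eqref{trial}, but replace $\theta_\beta(t)$ by $\theta_\beta(\tau(x))$, where now $\theta'_\beta$ is proportional to $e^{-\beta\alpha\tau^2/2}$ times the cutoff. If $F(x)\le h$ and $Px$ lies in the small support of $\chi_z$, then $x$ is close to $z$ in $H$, by uniform convexity on the fibre. So $|\tau|\ge c|x-z|$ and $x\in\overline{\cC_{\operatorname{sign}\tau}}$.

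For small $r_1$, it follows that $f_v$, viewed as a function of $x$ and the variables $\tau$, is locally constant at each point of $\{F\le h\}$ with $Px\notin\bigcup O_z$. Apply the large deviation principle to the Gaussian vector formed by $x$ and the variables $\tau$. It bounds the energy over $\{Px\notin\bigcup O_z\}$ by $e^{-\beta(h+c)}|v|^2$. The energy over $P^{-1}(O_z)$ is at most
\[
(1+O(e^{-c\beta}))\,(v_+-v_-)^2\,\frac\alpha{2\pi}\int_{P^{-1}(O_z)}e^{-\beta\alpha\tau^2}d\mu_\beta .
\]
On $H\cap P^{-1}(\overline{O_z})$ we have $F+\alpha\tau^2>h$ except at $z$. By large deviations we may restrict the integral to $\Gamma_z$. Then \eqref{local} and \eqref{laplace} give $c_z(v_+-v_-)^2(1+O(\beta^{-1/2}))$.

Finally, for fixed $\beta$, approximate each $\eta$ by elements of $\cK$ in the graph norm of $\sqrt A$. This makes $f_v$ cylindrical, changes its energy arbitrarily little, and does not change $u(f_v)$. This proves (U) and completes the proof of Theorem~\ref{thm:EK}.\qed

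\section{Examples}\label{sec5}

\noindent
We use the energy $\int_0^\ell\bigl(\frac12\varphi'^2+\frac14(\varphi^2-1)^2\bigr)ds$ and write $\mathcal L_\varphi=-\partial_s^2+3\varphi^2-1$. In both examples $B$ is a space of continuous functions, $\cK$ is the span of the trigonometric eigenfunctions of $A$, and $U$ is a quartic polynomial that is bounded below. The covariance kernel of $\gamma$ is bounded, so
\[
\operatorname{tr}\nabla^2U(x)\le C+C\textstyle\int x^2,\qquad DU(x)[x]\ge\frac12\int x^4-C .
\]
Hence \eqref{witten} holds, and so does Assumption~\ref{A1}.

We need the following classical facts \cite{CI,BG13}, also used in \cite[Section 5.1]{BD}. The nonconstant Neumann solutions of $\varphi''=\varphi^3-\varphi$ on $(0,\ell)$ are $\pm x_k$, for $1\le k<\ell/\pi$. The function $x_k$ has $k$ zeros and mean zero, and $|x_k|<1$. The Neumann operator $\mathcal L_{x_k}$ is invertible and has exactly $k$ negative eigenvalues.

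\subsection{Allen--Cahn}
Let $H=H^1(\mathbb R/\ell\mathbb Z)$, with $|x|^2=\int(x'^2+x^2)$, and let $A=1-\Delta$. Transition times for this case were obtained in \cite{BG13}.

\begin{corollary}
Let $\ell>2\pi$. Let $x_*$ be a stationary solution of minimal period $\ell$, and let $-\alpha$ be the lowest eigenvalue of $\mathcal L_{x_*}$. Then
\[
\lambda_\beta^{(1)}\sim\frac{\alpha\,\ell\,|x_*'|}\pi\sqrt{\frac\beta{2\pi}\,\frac{\det\nabla^2F(1)}{|{\det}'\nabla^2F(x_*)|}}\;e^{-\beta F(x_*)} .
\]
\end{corollary}

\begin{proof}
The critical points are the wells $\pm1$, the point $0$ of index at least three, and the translates of the even extensions of the solutions $x_k$ on $(0,\ell/2)$. On even functions, $\mathcal L_{x_k}$ is invertible with index $k$. On odd functions, $x_k'$ is the $k$-th Dirichlet eigenfunction, with eigenvalue zero. So the $k$-th circle is Morse--Bott of index $2k-1$. Since \eqref{kernel} forces the network to be connected, Remark~\ref{rem:index} shows that the first circle is the unique pass. Its length in $H$ is $\ell|x_*'|$. Apply Theorem~\ref{thm:EK}.
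\end{proof}

\subsection{Cahn--Hilliard}
Let $H=\{x\in H^1(0,\ell):\int x=0\}$, with $|x|^2=\int x'^2$, and let $A$ be the square of the Neumann Laplacian. For a given mean $\bar\varphi\in\mathbb R$, let $F(x)$ be the energy of $\varphi=\bar\varphi+x$. The critical points are the Neumann solutions of $\varphi''=\varphi^3-\varphi+\lambda$, $\lambda\in\mathbb R$, with mean $\bar\varphi$.

\begin{proposition}\label{prop:corank}
For all $\ell$ and $\bar\varphi$, the kernel of $\nabla^2F$ at a critical point has dimension at most one.
\end{proposition}

\begin{proof}
For constant $\varphi$, the kernel contains at most one cosine. Let $\varphi$ be nonconstant. It extends to an even function of period $2s_1$, strictly monotone on $[0,s_1]$, with $\ell=ks_1$. The kernel consists of the Neumann solutions of $\mathcal L_\varphi v=\mathrm{const}$ with mean zero. If it had dimension two, it would contain some $v\neq0$ with $\mathcal L_\varphi v=0$. Since $\mathcal L_\varphi\varphi=2\varphi^3-\lambda$, we would have $\int v=\int v\varphi^3=0$.

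The independent solutions $v$ and $\varphi'$ are both $2\ell$-periodic. The monodromy matrix over $2s_1$ has determinant one and fixes $\varphi'$, so it is unipotent. Its $k$-th power is the identity, so it is itself the identity. Hence $v$ is even about $s_1$, and both integrals also vanish over $[0,s_1]$. By Sturm's separation theorem, $v$ has exactly one zero $s_0$ in this interval. Then $v\,(\varphi^3-\varphi(s_0)^3)$ has a fixed sign and integral zero, which is impossible.
\end{proof}

\begin{corollary}
For every $\ell>0$ and $\bar\varphi\in\mathbb R$, Theorem~\ref{thm:EK} applies. Every nonzero exponentially small eigenvalue satisfies $\lambda^{(k)}_\beta\sim C_k\beta^{a_k}e^{-\beta H_k}$, with $C_k,H_k>0$ and $a_k\in\mathbb Q$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:corank}, each reduced function is an analytic function of at most one variable. At a degenerate point it either has the form $ct^p(1+O(t))$ with $c\neq0$, or vanishes identically. So the compact set $\cS$ consists of finitely many points and Morse--Bott closed curves. By Remark~\ref{rem:index}, Assumption~\ref{A2} holds.

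Each $m_i$ and each $c_\Sigma$ is asymptotic to a monomial $C\beta^ae^{-\beta h}$ with $a\in\mathbb Q$, and we may replace them by these monomials. By the matrix-forest theorem, the $j$-th elementary symmetric function $e_j$ of the $\hat\lambda_\beta^{(k)}$ is a positive sum of such monomials. Since the eigenvalues are nonnegative, the $j$-th largest one is comparable to $e_j/e_{j-1}$, hence to a monomial. Rescale the variable by this monomial and divide the characteristic polynomial by its largest coefficient. It then converges to a nonzero polynomial. So the rescaled eigenvalue has finitely many limit points, and it converges by continuity in $\beta$.
\end{proof}

\noindent
For zero mass the network is explicit. The critical points are known in this case \cite{Zh,GN}, but we include a short derivation because we also need their indices.

\begin{corollary}
Let $\bar\varphi=0$ and $\ell>\pi$, and put $\Delta_1=\det\nabla^2F(x_1)$. The wells are $\pm x_1$. If $\pi<\ell<2\pi$, then
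\[
\lambda^{(1)}_\beta=\frac{\pi(\ell^2-\pi^2)}{\ell^4}\sqrt{\frac{\ell\,\Delta_1}{|\sin\ell|}}\;e^{-\beta(\ell/4-F(x_1))}\bigl(1+O(\beta^{-1/2})\bigr).
\]
If $\ell=2\pi$, then
\[
\lambda^{(1)}_\beta=\frac{3\,\Gamma(1/4)}{16\pi}\Bigl(\frac\beta{3\pi}\Bigr)^{1/4}\sqrt{\Delta_1}\;e^{-\beta(\pi/2-F(x_1))}\bigl(1+o(1)\bigr).
\]
If $\ell>2\pi$, then
\[
\lambda^{(1)}_\beta=\frac{2\alpha(x_2)}\pi\sqrt{\frac{\Delta_1}{|\det\nabla^2F(x_2)|}}\;e^{-\beta(F(x_2)-F(x_1))}\bigl(1+O(\beta^{-1/2})\bigr).
\]
\end{corollary}

\begin{proof}
A nonconstant critical point satisfies $\varphi'^2=\frac12\prod_{j=1}^4(\varphi-r_j)$, where $r_1<r_2<r_3<r_4$ and $\sum r_j=0$, and it oscillates in $[r_2,r_3]$. Write $\varphi=b+y$ with $b=(r_2+r_3)/2$. The distribution of $y$ has a density proportional to
\[
\bigl[(p^2-y^2)(q^2-(y+2b)^2)\bigr]^{-1/2},\qquad p=\tfrac12(r_3-r_2),\quad q=\tfrac12(r_4-r_1).
\]
If $b>0$, the density at $y>0$ exceeds that at $-y$, so $\varphi$ has positive mean. Similarly, $b<0$ gives negative mean. Hence $b=0$, the quartic is even, and $\lambda=0$. The critical points are therefore $0$ and $\pm x_k$.

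Let $r=\max|x_k|<1$. From $x_k'^2=\frac12(x_k^4-r^4)-(x_k^2-r^2)$ we compute
\[
\mathcal L_{x_k}(x_k^2-1)=(1-r^2)^2 .
\]
The Neumann function $x_k^2-1$ has negative integral. It is thus a negative direction for the form of $\mathcal L_{x_k}$, and its orthogonal complement for this form is exactly $H$. So $\nabla^2F(x_k)$ is invertible, of index $k-1$. The eigenvalues of $\nabla^2F(0)$ are $1-\ell^2/(\pi j)^2$, $j\ge1$.

The wells are therefore $\pm x_1$. By Remark~\ref{rem:index}, the connectedness of the network and the symmetry $x\mapsto-x$, the passes are $0$ if $\ell\le2\pi$, and the two points $\pm x_2$ if $\ell>2\pi$. Thus $\hat\lambda^{(1)}_\beta=2m_1^{-1}\sum c_\Sigma$, which gives the third formula.

For $\ell\le2\pi$ we have $\alpha(0)=\pi^2(\ell^2-\pi^2)/\ell^4$ and $\det\nabla^2F(0)=\sin\ell/\ell$, which gives the first formula. For $\ell=2\pi$, the kernel is spanned by the unit vector $e=\pi^{-1/2}\cos s$. Moreover,
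\[
\alpha(0)=\frac3{16},\qquad|{\det}'\nabla^2F(0)|=3\prod_{j\ge3}\Bigl(1-\frac4{j^2}\Bigr)=\frac12,\qquad\psi_0(te)=\frac{3t^4}{16\pi}+O(t^6).
\]
Hence $\int e^{-\beta\psi_0}dt\sim\Gamma(1/4)(\pi/3\beta)^{1/4}$, and (P2) gives the second formula.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AZ} H. Amann and E. Zehnder, \emph{Nontrivial solutions for a class of nonresonance problems and applications to nonlinear differential equations}, Ann. Scuola Norm. Sup. Pisa 7 (1980).
\bibitem{ABM} M. Assal, J.-F. Bony and L. Michel, \emph{Metastable diffusions with degenerate drifts}, arXiv:2202.02208.
\bibitem{AJV} B. Avelin, V. Julin and L. Viitasaari, \emph{Geometric characterization of the Eyring--Kramers formula}, arXiv:2206.13206.
\bibitem{Ba} F. Barret, \emph{Sharp asymptotics of metastable transition times for one dimensional SPDEs}, Ann. Inst. H. Poincar\'e Probab. Stat. 51 (2015).
\bibitem{BG10} N. Berglund and B. Gentz, \emph{The Eyring--Kramers law for potentials with nonquadratic saddles}, Markov Process. Related Fields 16 (2010).
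\bibitem{BG13} N. Berglund and B. Gentz, \emph{Sharp estimates for metastable lifetimes in parabolic SPDEs: Kramers' law and beyond}, Electron. J. Probab. 18 (2013).
\bibitem{Bo} V. I. Bogachev, \emph{Gaussian Measures}, Amer. Math. Soc., 1998.
\bibitem{BEGK} A. Bovier, M. Eckhoff, V. Gayrard and M. Klein, \emph{Metastability in reversible diffusion processes I}, J. Eur. Math. Soc. 6 (2004).
\bibitem{BGK} A. Bovier, V. Gayrard and M. Klein, \emph{Metastability in reversible diffusion processes II}, J. Eur. Math. Soc. 7 (2005).
\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems}, J. Funct. Anal. 22 (1976).
\bibitem{BD21} M. Brooks and G. Di Ges\`u, \emph{Sharp tunneling estimates for a double-well model in infinite dimension}, J. Funct. Anal. 281 (2021).
\bibitem{BD} M. Brooks and G. Di Ges\`u, \emph{Eyring--Kramers asymptotics for infinite-dimensional stochastic gradient systems}, arXiv:2606.16083.
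\bibitem{CI} N. Chafee and E. F. Infante, \emph{A bifurcation problem for a nonlinear partial differential equation of parabolic type}, Applicable Anal. 4 (1974).
\bibitem{De} L. Delande, \emph{Sharp spectral gap for some degenerate Witten Laplacians}, arXiv:2410.21899.
\bibitem{GN} M. Grinfeld and A. Novick-Cohen, \emph{Counting stationary solutions of the Cahn--Hilliard equation by transversality arguments}, Proc. Roy. Soc. Edinburgh A 125 (1995).
\bibitem{GOVW} N. Grunewald, F. Otto, C. Villani and M. G. Westdickenberg, \emph{A two-scale approach to logarithmic Sobolev inequalities and the hydrodynamic limit}, Ann. Inst. H. Poincar\'e Probab. Stat. 45 (2009).
\bibitem{HKN} B. Helffer, M. Klein and F. Nier, \emph{Quantitative analysis of metastability in reversible diffusion processes via a Witten complex approach}, Mat. Contemp. 26 (2004).
\bibitem{Kuo} H.-H. Kuo, \emph{Gaussian Measures in Banach Spaces}, Lecture Notes in Math. 463, Springer, 1975.
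\bibitem{LL} F. Legoll and T. Leli\`evre, \emph{Effective dynamics using conditional expectations}, Nonlinearity 23 (2010).
\bibitem{Mi} L. Michel, \emph{About small eigenvalues of the Witten Laplacian}, Pure Appl. Anal. 1 (2019).
\bibitem{NKBC} F. N\"uske, P. Koltai, L. Boninsegna and C. Clementi, \emph{Spectral properties of effective dynamics from conditional expectations}, arXiv:1901.01557.
\bibitem{WZ} Y. Wang and L. Zhu, \emph{An Eyring--Kramers formula for singular wells}, arXiv:2611.14603.
\bibitem{Zh} S. Zheng, \emph{Asymptotic behavior of solution to the Cahn--Hilliard equation}, Applicable Anal. 23 (1986).
\end{thebibliography}

\end{document}
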